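\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\e{\varepsilon}
\def\R{{\mathbb R}}
\def\Sch{{\mathcal S}}
\def\A{{\mathcal A}}
\def\K{{\mathcal K}}
\def\J{{\mathcal J}}
\def\O{{\mathcal O}}
\def\d{\partial}
\def\pw{{\mathbf e}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\cost}{cost}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Loss of memory at a super-critical focus]{Loss of memory at a
super-critical focal point for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

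\begin{abstract}
We study a defocusing semi-classical nonlinear Schr\"odinger equation in
dimension $n\ge2$, with data whose rays meet at one point, where the
nonlinearity is super-critical. We determine all the Wigner measures that
can be observed after the focus, when the data are known up to errors which
vanish in every semi-classical weighted Sobolev norm. These measures are
carried by the outgoing rays. Their distribution among the rays is
arbitrary, subject only to the conservation of mass and momentum and to the
energy inequality. For the cubic equation on $\R^2$ or $\R^3$, we deduce
that the scattering operator, applied to the large multiples of one generic
function, produces approximately every Fourier spectrum allowed by the
conservation laws.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the limit $\e\to0$ for the solution on
$\R_+\times\R^n$ of
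\begin{equation}\label{eq:nls}
 i\e\d_tu^\e+\frac{\e^2}{2}\Delta u^\e=f\left(\e^k|u^\e|^2\right)u^\e
 \quad;\quad
 u^\e_{\mid t=0}=a_0(x)e^{-i\frac{|x|^2}{2\e}}+r^\e(x),
\end{equation}
where $r^\e$ is a small perturbation. All the rays of the quadratic phase go
through the point $(t,x)=(1,0)$, and what happens there depends on $k$.
Take $f(y)=y$ and $r^\e=0$ for a moment. Carles \cite{Ca00} proved that the
focus is crossed linearly if $k>n$, and that for $k=n$ the outgoing wave is
obtained from the incoming one by the nonlinear scattering operator. In the
super-critical range $1<k<n$, he described the solution in \cite{Ca05} up to
$1-t\approx\e^{k/n}$, where its phase and amplitude solve a compressible
Euler system. He then asked whether it can be described for $t>1$, and with
how many phases.

We know of no published answer. The WKB analysis of \cite{Gr,AC} needs a
smooth solution to the Euler system. The analogue of \cite{Ca05} for the
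Hartree equation \cite{Ma} also stops before the focus, and \cite{CG} is a
numerical study. The global results of \cite{JLM} rely on the integrability
of the one-dimensional cubic equation.

Three quantities certainly survive the focus. Set $F(y)=\int_0^yf$,
$\rho^\e=|u^\e|^2$ and $\J^\e=\IM(\overline{u^\e}\,\e\nabla u^\e)$. The
mass, the momentum and the energy,
\begin{equation}\label{eq:cons}
 \int\rho^\e dx,\qquad \int\J^\e dx,\qquad
 E^\e=\frac12\|\e\nabla u^\e\|_{L^2}^2+\e^{-k}\int F(\e^k\rho^\e)dx,
\end{equation}
do not depend on time. They constrain the distribution of the outgoing
velocities. We prove that there is no other constraint, as soon as vanishing
errors on the data are allowed.

\begin{hyp}\label{hyp}
We have $n\ge2$, $1<k<n$ and $a_0\in\Sch(\R^n)\setminus\{0\}$. The function
$f\in C^\infty(\R_+;\R)$ satisfies $f(0)=0$, $f'>0$, and
\[
 0<\liminf_{y\to\infty}\frac{yf'(y)}{f(y)}\le
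 \limsup_{y\to\infty}\frac{yf'(y)}{f(y)}<\frac{2}{n-2}
 \qquad(<\infty\text{ if }n=2).
\]
\end{hyp}

\begin{rema}
Examples are $f(y)=y$ for $n=2,3$, and $f(y)=(1+y)^q-1$ with $0<q<2/(n-2)$
in any dimension. For data in $\Sigma=\{u\in H^1;\ |x|u\in L^2\}$, the
solution is global, continuous with values in $\Sigma$, and obeys the usual
conservation laws and virial identities \cite{Caz}.
\end{rema}

\begin{defin}
A family $r^\e\in\Sch(\R^n)$ is \emph{negligible} if
$\|r^\e\|_{L^\infty}=\O(\log\frac1\e)$ and, for every integer $m\ge0$,
\[
 \|r^\e\|_{\Sigma^m_\e}:=\|\<x\>^mr^\e\|_{L^2}+\|\<\e D\>^mr^\e\|_{L^2}
 \to0\quad\text{as }\e\to0.
\]
Given a nonnegative measure $\nu_-$ with $\int\<\xi\>^2d\nu_-<\infty$, we
denote by $\A(\nu_-)$ the set of nonnegative measures $\nu$ on $\R^n$ such
that
\[
 \int d\nu=\int d\nu_-,\qquad\int\xi\,d\nu=\int\xi\,d\nu_-,\qquad
 \int|\xi|^2d\nu\le\int|\xi|^2d\nu_-.
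\]
\end{defin}

We refer to \cite{LP} for Wigner measures, which are taken at the scale
$\e$.

\begin{theo}\label{theo:main}
Under Assumptions~\ref{hyp}, set $\nu_-=|a_0(-\xi)|^2d\xi$.\\
$1.$ Let $r^\e$ be negligible. Every sequence $\e\to0$ has a subsequence
along which, for some $\nu\in\A(\nu_-)$, the Wigner measure of $u^\e(t)$ is
\begin{equation}\label{eq:wigner}
 \begin{aligned}
 &\delta_{x=(t-1)\xi}\otimes\nu_-(d\xi)&&\text{for all }0\le t<1,\\
 &\delta_{x=(t-1)\xi}\otimes\nu(d\xi)&&\text{for all }t>1.
 \end{aligned}
\end{equation}
$2.$ Conversely, for every $\nu\in\A(\nu_-)$ there is a negligible family
$r^\e$ for which \eqref{eq:wigner} holds as $\e\to0$, without extraction.
\end{theo}

By the first point, exactly one phase is present at the wavelength $\e$
after the focus, namely $|x|^2/(2(t-1))$. By the second, the intensity which
it carries can be anything compatible with \eqref{eq:cons}. For instance, a
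Gaussian beam can come out along two opposite rays, or as a spherical shell,
or stay at the origin. Thus no law of caustic crossing for \eqref{eq:nls} is
stable in the energy space.

The situation is quite different for $k=n$. There, for $f(y)=y$, a rescaling
leads to one fixed scattering solution, which is stable, so $\nu$ is
determined by $a_0$. The ill-posedness of Wigner measures found by Carles in
that case \cite{Ca01,CFMS} comes from changing the argument of $a_0$ at
order one. In super-critical regimes, it was known that vanishing
perturbations can change the phase of the solution at order one \cite{Ca07}.
Here they redistribute all of its mass, in a prescribed way.

The super-critical limit is also the limit of large data for the scattering
operator $S$ of the equation
\begin{equation}\label{eq:cubic}
 i\d_tU+\frac12\Delta U=|U|^2U,\qquad x\in\R^n,\quad n=2,3.
\end{equation}
Little is known about $S$ at large amplitude; see \cite{CM} for some
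identities and numerical experiments. We set
$S_\lambda(U)=\lambda^{-1}S(\lambda U)$, and use the unitary Fourier
transform.

\begin{cor}\label{cor:scatt}
Let $n=2$ or $3$.\\
$1.$ For $U\in\Sch(\R^n)\setminus\{0\}$ and $\nu\in\A(|\widehat U|^2d\xi)$,
there are functions $U^\lambda$ such that, as $\lambda\to\infty$,
$U^\lambda\to U$ in every $H^m$ and
$|\widehat{S_\lambda(U^\lambda)}|^2d\xi\rightharpoonup\nu$.\\
$2.$ Let $1\le m\le\infty$. For all $U$ in a residual subset of $H^m(\R^n)$,
the set of weak limit points of $|\widehat{S_\lambda(U)}|^2d\xi$ as
$\lambda\to\infty$ is exactly $\A(|\widehat U|^2d\xi)$.
\end{cor}

In particular, for generic $U\in H^\infty$ and every $s>1$, the ratio
$\|S(\lambda U)\|_{H^s}/\|\lambda U\|_{H^s}$ is unbounded. In the plane, the
perturbation in \eqref{eq:nls} can also be dispensed with, if we give up the
smoothness of $a_0$.

\begin{cor}\label{cor:generic}
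Let $n=2$, $f(y)=y$, $1<k<2$, $r^\e=0$ and $m\ge1$. For all $a_0$ in a
residual subset of $L^2(\<x\>^{2m}dx)$, every $\nu\in\A(\nu_-)$ is a weak
limit point of $|u^\e(2,x)|^2dx$ as $\e\to0$.
\end{cor}

The perturbations that we construct act in the first boundary layer of
\cite{Ca05}, $1-t\approx\e^{(k-1)/(n-1)}$, where the equation is still
weakly nonlinear. They cut the beam into pieces, and make these pieces
collide like elastic particles, by four-wave mixing. The pieces then have
the desired velocities and move away from each other. Each of them still
goes through a strongly nonlinear focus, which we do not describe: a
convexity argument shows that the velocities can no longer change.

Chains of resonant rectangles were used by Colliander, Keel, Staffilani,
Takaoka and Tao \cite{CKSTT} to carry energy to high frequencies on the
torus; see \cite{Ch} for recent progress in that direction. These works use
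particular sets of frequencies, designed for one transfer. We have to start
from an arbitrary wave, reach an arbitrary spectrum, and prevent the reverse
transfers while the wave packets separate. The main new tool is a switch:
thin sheets of waves, with vanishing mass and energy, turn each resonance on
and off.

Section~\ref{sec:constr} contains the proof of the first point of
Theorem~\ref{theo:main}. In Section~\ref{sec:formal}, we derive formally a
model of collisions, and solve the problem for this model. The model is
justified in Section~\ref{sec:rig}, where the second point is proved. The
corollaries are established in Section~\ref{sec:gen}, and
Section~\ref{sec:open} discusses what is left open.

\section{Constraints on the outgoing wave}\label{sec:constr}

For $t\ne1$, let $\mu^\e_t$ be the image of $\rho^\e(t,x)dx$ under
$x\mapsto x/(t-1)$. Weak convergence of measures means convergence against
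$C_0(\R^n)$. On measures of bounded mass, it is metrized by
$d(\mu,\nu)=\sum_i2^{-i}|\int\phi_i\,d(\mu-\nu)|$, where the functions
$\phi_i\in C_c^\infty$ are dense in the unit ball of $C_0(\R^n)$.

Let $P(y)=yf(y)-F(y)$, and write $F^\e=\e^{-k}F(\e^k\rho^\e)$,
$P^\e=\e^{-k}P(\e^k\rho^\e)$. Since $P'=yf'$, Assumptions~\ref{hyp} imply
$c_1F\le P\le c_2F$ with $c_1,c_2>0$. We have
\begin{equation}\label{eq:local}
 \begin{aligned}
 &\d_t\rho^\e+\operatorname{div}\J^\e=0,\\
 &\d_t\J^\e+\operatorname{div}
 \RE\left(\e\nabla u^\e\otimes\e\nabla\overline{u^\e}\right)
 +\nabla P^\e=\frac{\e^2}{4}\nabla\Delta\rho^\e .
 \end{aligned}
\end{equation}

Let $r^\e$ be negligible. Then
$\int F^\e(0)\le\|u^\e(0)\|_{L^2}^2f(\e^k\|u^\e(0)\|_{L^\infty}^2)\to0$, so
the quantities \eqref{eq:cons} converge to $\int d\nu_-$, $\int\xi\,d\nu_-$
and $\frac12\int|\xi|^2d\nu_-$. The pseudo-conformal energy
\[
 H^\e(t)=\frac12\|(x+i\e(t-1)\nabla)u^\e\|_{L^2}^2+(t-1)^2\int F^\e dx
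\]
satisfies $H^\e(0)\to0$ and $\dot H^\e=(t-1)\int(2F^\e-nP^\e)dx$. Fix a
small $\theta>0$.
\begin{itemize}
\item On $[0,1-\theta]$, we have $\dot H^\e\le CH^\e/\theta$, hence
$H^\e\to0$.
\item On $[1-\theta,1+\theta]$, the energy gives $|\dot H^\e|\le C\theta$,
hence $H^\e\le C\theta^2+o(1)$.
\item For $t>1$, we have $\dot H^\e\le(2-c)H^\e/(t-1)$ for some $0<c<2$,
hence $\limsup H^\e(t)\le C\theta^c(t-1)^{2-c}$ for $t\ge1+\theta$.
\end{itemize}
Letting $\theta\to0$, we obtain, locally uniformly in $t\ge0$,
\begin{equation}\label{eq:J}
 \|(x+i\e(t-1)\nabla)u^\e(t)\|_{L^2}\to0 .
\end{equation}

For $\phi\in C_c^\infty$, \eqref{eq:local} and \eqref{eq:J} yield, locally
uniformly in $t\neq1$,
\[
 \frac{d}{dt}\int\phi\,d\mu_t^\e=\frac1{(t-1)^2}\int
 \nabla\phi\Big(\frac{x}{t-1}\Big)\cdot\big((t-1)\J^\e-x\rho^\e\big)dx\to0.
\]
Thus $\mu^\e_t\rightharpoonup\nu_-$ for $t<1$. Along a subsequence,
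$\mu^\e_2\rightharpoonup\nu$, and then $\mu^\e_t\rightharpoonup\nu$ for all
$t>1$. By \eqref{eq:J} at $t=2$,
\[
 \int|\xi|^2d\mu_2^\e\le2E^\e+o(1),\qquad
 \int\xi\,d\mu_2^\e=\int\J^\e dx+o(1),
\]
so $\nu\in\A(\nu_-)$. Finally, $\e\nabla u^\e$ is bounded in $L^2$, so the
$x$-marginal of any Wigner measure of $u^\e(t)$ is the limit of
$\rho^\e(t)$. By \eqref{eq:J}, this measure is supported in
$\{x=(t-1)\xi\}$. The first point of Theorem~\ref{theo:main} follows.

\section{A formal computation}\label{sec:formal}

The statements of this section are all proved. Only their relation to
\eqref{eq:nls} is formal for the time being.

\subsection{The resonant system}
We apply the semi-classical conformal transform of \cite{Ca05}, at the scale
of the first boundary layer. Given $\Lambda>0$, define $\ell$ and $h$ by
$\ell^{n-1}=f'(0)\e^{k-1}/\Lambda$ and $h=\e/\ell$. Since $1<k<n$, both go
to zero with $\e$ when $\Lambda$ is fixed. For $t<1$, write
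\begin{equation}\label{eq:lens}
 u^\e(t,x)=\frac{e^{i\frac{|x|^2}{2\e(t-1)}}}{(1-t)^{n/2}}\psi^h(\tau,z),
 \qquad\tau=\frac{\ell}{1-t},\quad z=\frac{x}{1-t}.
\end{equation}
The initial time becomes $\tau=\ell$, and $\e\nabla_x$ becomes
$\tau h\nabla_z-iz$. With $\tilde f(y)=f(y/f'(0))$, the equation reads
\begin{equation}\label{eq:psi}
 i\d_\tau\psi^h+\frac h2\Delta\psi^h=
 \frac{1}{h\tau^2}\tilde f\left(h\Lambda\tau^n|\psi^h|^2\right)\psi^h .
\end{equation}
Its right hand side is $\Lambda\tau^{n-2}|\psi^h|^2\psi^h$ to leading order.
Seek
\[
 \psi^h\approx\sum_\kappa A_\kappa(\tau,z)\pw_\kappa(\tau,z),\qquad
 \pw_\kappa=e^{i(\kappa\cdot z-|\kappa|^2\tau/2)/h},
\]
with countably many \emph{modes} $\kappa\in\R^n$. In the original variables,
the mode $\kappa$ is a wave which converges to the point $\ell\kappa$, with
velocity $\xi=\tau\kappa-z$. We have
\[
 \pw_p\overline{\pw_q}\pw_{p'}=\pw_{p-q+p'}\,e^{i\tau(p-q)\cdot(p'-q)/h}.
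\]
Discarding the terms for which the last factor oscillates, we get
\begin{equation}\label{eq:R}
 i(\d_\tau+\kappa\cdot\nabla)A_\kappa=\Lambda\tau^{n-2}\Big(D_\kappa(A)
 +\sum_{(p,q,p')\in\mathcal T_\kappa}A_p\overline{A_q}A_{p'}\Big).
\end{equation}
Here $D_\kappa(A)=(2\sum_p|A_p|^2-|A_\kappa|^2)A_\kappa$, and
$\mathcal T_\kappa$ is the set of triples of distinct vectors with
$p-q+p'=\kappa$ and $(p-q)\perp(p'-q)$. We call $\kappa$-\emph{ray} a line
$\tau\mapsto(\tau,z+\tau\kappa)$. The distance from a family of initial
amplitudes $\alpha=(\alpha_\kappa)$ to the unperturbed data is measured by
\[
 \cost_m(\alpha)=\|\<z\>^m(\alpha_0-a_0)\|_{L^2}^2
 +\sum_{\kappa\ne0}\|\<z\>^m\alpha_\kappa\|_{L^2}^2 .
\]

\subsection{One collision}
A \emph{rectangle} is a quadruple $R=(\kappa_1,\kappa_2;\kappa_3,\kappa_4)$
of distinct vectors with $\kappa_1+\kappa_2=\kappa_3+\kappa_4$ and
$|\kappa_1-\kappa_2|=|\kappa_3-\kappa_4|$. Write
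$\beta_i=\beta_{\kappa_i}$. For $\Psi\in\R$, let
$N^{R,\Psi}_\kappa(\beta)$ be equal to
\[
 2e^{-i\Psi}\overline{\beta_2}\beta_3\beta_4,\quad
 2e^{-i\Psi}\overline{\beta_1}\beta_3\beta_4,\quad
 2e^{i\Psi}\beta_1\beta_2\overline{\beta_4},\quad
 2e^{i\Psi}\beta_1\beta_2\overline{\beta_3}
\]
for $\kappa=\kappa_1,\dots,\kappa_4$ respectively, and to zero for other
$\kappa$. Suppose that $\Lambda$ is large, and that only the rectangle $R$
is active in \eqref{eq:R}, during a time of order $1/\Lambda$. Transport is
then negligible, and we expect at each point $z$ the differential system
\begin{equation}\label{eq:ode}
 i\frac{d\beta_\kappa}{ds}=D_\kappa(\beta)+N_\kappa^{R,\omega s}(\beta).
\end{equation}
The detuning $\omega\in\R$ will be produced by the phases of the amplitudes.
For finitely many modes, the solutions are global, since
$\sum|\beta_\kappa|^2$ is conserved. The modes outside $R$ keep their
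modulus. The next lemma is a detuned version of the heteroclinic orbit used
in \cite{CKSTT}.

\begin{lem}\label{lem:ode}
Let $\rho_1,\rho_2>w>0$ and $\delta>0$. There are $\omega,\theta\in\R$ and
$T>0$ with the following property. If at $s=0$
\[
 (|\beta_1|^2,\dots,|\beta_4|^2)=(\rho_1,\rho_2,\delta,\delta),\qquad
 \arg(\beta_1\beta_2\overline{\beta_3\beta_4})=\theta,
\]
then at $s=T$ these squared moduli are
$(\rho_1-w,\rho_2-w,\delta+w,\delta+w)$.
\end{lem}

\begin{proof}
Assume $\rho_1\le\rho_2$. Set $M_i=\rho_i+\delta$ and
$Z=e^{i\omega s}\beta_1\beta_2\overline{\beta_3\beta_4}$. By
\eqref{eq:ode}, the squared moduli are $(M_1-y,M_2-y,y,y)$, with
\[
 \dot y=4\IM Z,\qquad\frac{d}{ds}\RE Z=-(\omega+M_1+M_2-4y)\IM Z .
\]
For $\omega=M_1-M_2$, the quantity $\RE Z+\frac12y(M_1-y)$ is conserved.
Moreover,
\[
 |Z|^2=y^2(M_1-y)(M_2-y)\ge y^2(M_1-y)^2 .
\]
We can therefore choose $\theta$ so that the conserved quantity vanishes and
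$\IM Z(0)>0$. Then $y$ solves an autonomous equation, and
$\dot y\ge2\sqrt3\,y(M_1-y)$. It reaches the value $\delta+w<M_1$ in finite
time.
\end{proof}

\subsection{Many collisions}
A \emph{collision} in $v=(v_1,\dots,v_N)\in(\R^n)^N$ reflects $v_i-v_j$ in a
hyperplane, and leaves $v_i+v_j$ and the other vectors unchanged. The
following fact is classical in the study of Kac's model \cite{Kac}. We
include a proof.

\begin{lem}\label{lem:kac}
Let $N\ge3$, and let $v,v'\in(\R^n)^N$ have the same $\sum v_i$ and the same
$\sum|v_i|^2$. Suppose that the $v_i$ are distinct. Then $v$ can be brought
arbitrarily close to $v'$ by finitely many collisions, each of which creates
two vectors that have not appeared before, and that lie outside a given
finite set.
\end{lem}

\begin{proof}
The two constraints define a connected sphere. Let us show that the group
generated by the collisions has open orbits on it, hence is transitive. This
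group contains the rotations of each $v_i-v_j$.

Every orbit contains a non-collinear configuration. Indeed, among three
aligned points which are not all equal, we can find two distinct ones whose
midpoint is not the third, and rotate them. So let $v_1,v_2,v_3$ be
non-collinear. Let $u\in(\R^n)^N$ be orthogonal to all the infinitesimal
rotations at $v$. This means that $u_i-u_j$ is parallel to $v_i-v_j$
whenever $v_i\ne v_j$. Subtracting from $u$ a vector
$(\lambda v_i+c)_i$, which is normal to the sphere, we may assume
$u_1=u_2=0$. Then $u_3=0$. Any other $v_j$ is off the line of at least one
side of the triangle $v_1v_2v_3$, so $u_j=0$. The infinitesimal rotations
thus span the tangent space, and the orbit is open by the submersion
theorem.

Take a sequence of collisions from $v$ to $v'$. If $v_i\neq v_j$, each of
the two created vectors is a non-constant analytic function of the unit
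normal to the hyperplane. We can therefore avoid any finite set by moving
the successive hyperplanes slightly.
\end{proof}

\begin{defin}
A \emph{program} consists of a finite set $\K\subset\R^n$ containing $0$,
amplitudes $\alpha_\kappa\in C_c^\infty(\R^n)$ for $\kappa\in\K$, and
finitely many \emph{steps} $(\tau_j,R_j,\omega_j,T_j)$. Here
$0<\tau_1\le\tau_2\le\dots\le1$, $\omega_j\in\R$, $T_j>0$, and $R_j$ is a
rectangle with vertices in $\K$. The last two vertices of $R_j$, called its
\emph{new modes}, are nonzero and belong to no $R_i$ with $i<j$.

The program defines $\beta_\kappa(\tau,z)$ for $0\le\tau\le2$ as follows. We
start from $\beta(0)=\alpha$, and $\beta_\kappa$ is constant along
$\kappa$-rays between the steps. At time $\tau_j$, we apply at each $z$ the
flow of \eqref{eq:ode} from $s=0$ to $s=T_j$, with parameters
$R_j,\omega_j$. Simultaneous steps are performed in the order of $j$.
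\end{defin}

\begin{prop}\label{prop:program}
Let $\nu\in\A(\nu_-)$ satisfy $\int|\xi|^2d\nu=\int|\xi|^2d\nu_-$, and let
$m\ge1$, $\eta>0$. There exist a program, distinct modes
$\xi_1,\dots,\xi_N\in\K$, a number $w>0$ and a closed cube
$Q''\subset B(0,\eta)$ such that:\\
$1.$ $\cost_m(\alpha)<\eta$.\\
$2.$ $|\beta_{\xi_l}(2,\cdot)|^2>w$ on $\xi_l+Q''$, for $1\le l\le N$.\\
$3.$ The measure $\tilde\nu=w|Q''|\sum_l\delta_{\xi_l}$ satisfies
$d(\tilde\nu,\nu)+|\tilde\nu(\R^n)-\nu(\R^n)|<\eta$.
\end{prop}

\begin{proof}
The parameters are chosen in the order in which they appear.

\emph{Cutting the beam.} Take a small open cube $Q\subset B(0,\eta)$
centered at $0$. Approximate $a_0$ in $L^2(\<z\>^{2m}dz)$ by a function
equal to constants $c_i\ne0$ on finitely many disjoint cubes $Q-\zeta_i$,
and to zero elsewhere. Take closed concentric cubes
$Q''\Subset Q'\Subset Q$ which almost fill $Q$, and
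$\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ on $Q'$. Set
\[
 \alpha_0(z)=\sum_ic_i\chi(z+\zeta_i).
\]
Take $w>0$ small, let $N_i$ be the largest integer with $N_iw<|c_i|^2$, and
let $N=\sum N_i$. With these choices, $\alpha_0$ is as close as we wish to
$a_0$, and $N$ is as large as we wish. Also, the mass, mean and variance of
$w|Q''|\sum N_i\delta_{\zeta_i}$ are as close as we wish to those of
$\nu_-$.

\emph{Aiming the pieces.} Fix $i$. Take a vector $p_0\perp\zeta_i$ of large
length $L$. For $1\le l\le N_i$, choose $v_l$ on the sphere with diameter
$[0,p_{l-1}]$, and set $p_l=p_{l-1}-v_l$. As long as $p_{l-1}=p_0+\O(1)$,
the distance from $\zeta_i$ to this sphere is
\[
 \frac{\big||\zeta_i|^2-\zeta_i\cdot p_{l-1}\big|}
 {|\zeta_i-p_{l-1}/2|+|p_{l-1}|/2}=\O(1/L).
\]
So we can take $v_l=\zeta_i+\O(1/L)$. We do this for each $i$, keeping all
the vectors distinct and nonzero. The quadruples $(0,p_{l-1};v_l,p_l)$ are
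rectangles. They form the first steps of the program, all performed at a
time $\tau_*\in]0,1[$. For $L$ large and then $\tau_*$ small, we have for
each $i$
\begin{equation}\label{eq:aim}
 \tau_*|p_0|\le1,\qquad Q''\subset Q'-\zeta_i+(1-\tau_*)v_l
 \quad(1\le l\le N_i).
\end{equation}
We choose the data so that, just before time $\tau_*$, the mode $p_0$ has
modulus $\sqrt{2w}\,\chi(z+\zeta_i)$, and the new modes $v_l,p_l$ have
modulus $\sqrt\delta\,\chi(z+\zeta_i)$. The number $\delta>0$ is fixed
below. By \eqref{eq:aim}, the modes $p_0$ contribute at most $Cw$ to the
cost, where $C$ depends only on $m$ and on the cubes $Q-\zeta_i$.

\emph{Changing the velocities.} We now have $N$ distinct vectors $v_l$. For
$N$ large, the normalized measure $\nu/\nu(\R^n)$ is close to the empirical
measure of $N$ points, weakly and for the moments of order at most two. The
variance of $\nu$ equals that of $\nu_-$, which is positive. After a
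translation and a dilation close to the identity, these $N$ points therefore
have the same mean and variance as the $v_l$. Lemma~\ref{lem:kac} gives
collisions which lead from the $v_l$ to vectors $\xi_1,\dots,\xi_N$
satisfying the third point, and which create only modes not used so far.
They form the remaining steps, all performed at time $1$. Just before this
time, their new modes are given the modulus $\sqrt\delta\,\chi(z)$. The set
$\K$ is now fixed, and we take $\delta$ so small that
$\cost_m(\alpha)<\eta$.

\emph{Tuning the steps.} We arrange inductively that each step transfers
exactly the density $w$ on its \emph{working cube}. This cube is
$Q'-\zeta_i$ for a step at time $\tau_*$, and $Q''$ for a step at time $1$.
On it, the first two modes of the rectangle have constant densities larger
than $w$. At time $\tau_*$, they are $|c_i|^2-(l-1)w$ and either $2w$ or
$w+\delta$; note that a step changes no modulus at points where both of its
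new modes vanish. At time $1$, they are both $w+\delta$, by \eqref{eq:aim}.
Lemma~\ref{lem:ode} provides $\omega_j$, $T_j$ and an angle $\theta_j$. On
the working cube, the four amplitudes are smooth and do not vanish. We
obtain the angle $\theta_j$ there by multiplying the datum of one new mode
by a smooth function of modulus one. This has no effect on the earlier
steps. At the end, each mode $\xi_l$ has density $w+\delta$ on $Q''$ at time
$1$, whence the second point.
\end{proof}

\section{Rigorous results}\label{sec:rig}

\subsection{Multiphase geometric optics}
For an integer $m>n/2$, set
\[
 \|A\|_m=\sum_\kappa\left(\|A_\kappa\|_{H^m}
 +\<\kappa\>^m\|A_\kappa\|_{L^2}\right),\qquad
 |A|_\infty=\sum_\kappa\|A_\kappa\|_{L^\infty}.
\]
The right hand side of \eqref{eq:R} comes from a bounded trilinear map for
$\|\cdot\|_m$. By the tame product estimate, its norm is at most
$C|A|_\infty^2\|A\|_m$. So \eqref{eq:R} is locally well posed for each of
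these norms, and they all remain finite as long as $|A|_\infty$ is bounded.
We call \emph{regular} a solution which is continuous on $[0,2]$ for all of
them. The next result and its proof are adapted from Carles, Dumas and
Sparber \cite{CDS}.

\begin{prop}\label{prop:wkb}
Fix $\Lambda$ and a regular solution $A$ of \eqref{eq:R}. Let $\tau_h\ge0$
tend to zero with $h$. For $h$ small, the solution of \eqref{eq:psi} with
$\psi^h(\tau_h)=\sum A_\kappa(0)\pw_\kappa(\tau_h)$ exists on $[\tau_h,2]$,
and
\[
 \Big\|\<hD\>\Big(\psi^h(2)-\sum_\kappa A_\kappa(2)\pw_\kappa(2)\Big)
 \Big\|_{L^2}\to0\quad\text{as }h\to0 .
\]
\end{prop}

\begin{proof}
Fix $m>n/2$, and let
$\|\phi\|_X=\|\widehat\phi\|_{L^1}+\|\<hD\>^m\phi\|_{L^2}$. This is an
algebra norm, uniformly in $h$. It is preserved by $e^{i\tau h\Delta/2}$,
and
\[
 \|\phi\,\pw_\kappa\|_X\le C\left(\|\phi\|_{H^m}
 +\<\kappa\>^m\|\phi\|_{L^2}\right),\qquad
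 \|\phi\|_X\le Ch^{-n/2}\|\<hD\>^m\phi\|_{L^2}.
\]
On bounded sets of $X$, the right hand side of \eqref{eq:psi} is
$\Lambda\tau^{n-2}|\psi^h|^2\psi^h+\O(h)$ in $X$. To see this, expand
$\tilde f$ by Taylor's formula to a high order. The polynomial terms are
handled by the algebra property. By Moser's estimate, the remainder is
$\O(h^{1+n/2})$ for the norm $\|\<hD\>^m\cdot\|_{L^2}$.

The sum $\sum A_\kappa\pw_\kappa$ is bounded in $X$, and differs from
$\psi^h$ by $o(1)$ at time $\tau_h$. It solves the cubic equation up to two
errors. The first is $\frac h2\sum(\Delta A_\kappa)\pw_\kappa=\O(h)$. The
second is a sum, over the non-resonant triples, of terms
$B\,\pw_\kappa e^{i\lambda\tau/h}$, with $\lambda\ne0$ and
$B=\Lambda\tau^{n-2}A_p\overline{A_q}A_{p'}$. The Duhamel integral of such a
term is
\[
 \pw_\kappa(\tau)\int_{\tau_h}^\tau e^{i\lambda\tau'/h}\,
 e^{(\tau-\tau')(ih\Delta/2-\kappa\cdot\nabla)}B(\tau')\,d\tau'.
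\]
It tends to zero in $X$, uniformly in $\tau$, after an integration by parts.
It is also bounded, independently of $h$, by a quantity which is summable
over the triples. By dominated convergence, the whole sum is $o(1)$. We
conclude by Gronwall's lemma and a continuity argument.
\end{proof}

Below, the data are finite sums with amplitudes in $C_c^\infty$. Then
$\psi^h$ stays in $\Sigma$, and corresponds by \eqref{eq:lens} to a global
solution $u^\e$.

\subsection{Large coupling}
Fix a program. Let $\K^*=\{p-q+p';\ p,q,p'\in\K\}$, which contains $\K$.
Choose orthonormal coordinates in which the second components
$\kappa^{(2)}$ of the vectors of $\K^*$ are distinct. For $\Lambda$ large,
introduce a slightly tilted time $\sigma$:
\[
 K=\log\Lambda,\qquad\sigma=\tau-\frac{z_1}{K},\qquad
 \gamma_\kappa=1-\frac{\kappa^{(1)}}{K},\qquad
 \tilde\kappa=\frac{\kappa}{\gamma_\kappa}\quad(\kappa\in\K^*).
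\]
In the coordinates $(\sigma,z)$, the field $\d_\tau+\kappa\cdot\nabla$ reads
$\gamma_\kappa(\d_\sigma+\tilde\kappa\cdot\nabla)$. Define the
\emph{windows}
\[
 I_j=\Big[\sigma_j,\sigma_j+\frac{T_j}{\Lambda\tau_j^{n-2}}\Big],\qquad
 \sigma_j=\tau_j+\frac{jC_0}{\Lambda},
\]
where $C_0>\max_jT_j\tau_j^{2-n}$, so that they are disjoint and ordered.
The \emph{switched system} is, for $\kappa\in\K$,
\begin{equation}\label{eq:S}
 i(\d_\tau+\kappa\cdot\nabla)b_\kappa=\Lambda\tau^{n-2}
 \Big(D_\kappa(b)+\sum_j{\bf1}_{I_j}(\sigma)N_\kappa^{R_j,0}(b)\Big).
\end{equation}

\begin{prop}\label{prop:large}
For $\Lambda$ large, there are data $b_\kappa(0)\in C_c^\infty$, with
$|b_\kappa(0)|=|\alpha_\kappa|$ and $b_0(0)=\alpha_0$, for which
\eqref{eq:S} has a continuous solution on $[0,2]\times\R^n$. It is supported
in a ball $B_0$ independent of $\Lambda$, and
$|b_\kappa(2)|\to|\beta_\kappa(2)|$ uniformly as $\Lambda\to\infty$.
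\end{prop}

\begin{proof}
The assertion on the support follows from the finite speed of propagation.
All the bounds below are on fixed balls. Write
$b_\kappa=\beta^\Lambda_\kappa e^{i\Lambda\phi_\kappa}$, with $\phi_\kappa$
real and $\beta^\Lambda(0)=\alpha$. We take $\phi_\kappa(0)=0$ unless
$\kappa$ is a new mode. Outside the windows, we keep $\beta^\Lambda_\kappa$
constant along $\kappa$-rays, and solve
\[
 (\d_\tau+\kappa\cdot\nabla)\phi_\kappa=-\tau^{n-2}
 \Big(2\sum_p|\beta^\Lambda_p|^2-|\beta^\Lambda_\kappa|^2\Big).
\]
Inside the windows, we keep $\phi_\kappa$ constant along $\kappa$-rays.

We prove by induction that, at $\sigma=\sigma_j$, the phases are bounded in
$C^\infty$, and $\beta^\Lambda$ converges in $C^\infty$ to the value of
$\beta$ just before the step $j$. Between the windows, these properties are
propagated by the explicit formulas.

Consider the window $I_j$, and number the vertices of $R_j$ from $1$ to $4$.
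The phases $\phi_3,\phi_4$ of its new modes have influenced nothing so far.
By choosing their initial values, we can prescribe them at
$\sigma=\sigma_j$. We take there $\phi_4=\phi_1+\phi_2-\phi_3$, and $\phi_3$
such that
\[
 (\tilde\kappa_3-\tilde\kappa_4)\cdot\nabla\phi_3=\omega_j\tau_j^{n-2}
 +(\tilde\kappa_1-\tilde\kappa_4)\cdot\nabla\phi_1
 +(\tilde\kappa_2-\tilde\kappa_4)\cdot\nabla\phi_2 .
\]
Since $\tilde\kappa_3-\tilde\kappa_4\to\kappa_3-\kappa_4\ne0$, an
integration along lines gives a solution bounded in $C^\infty$. Set
$s=\Lambda\tau_j^{n-2}(\sigma-\sigma_j)\in[0,T_j]$. By Taylor's formula,
\[
 \Psi:=\Lambda(\phi_1+\phi_2-\phi_3-\phi_4)=\omega_js+\O(1/\Lambda)
 \quad\text{in }C^\infty .
\]
In the window, the system becomes
\[
 i\Big(\d_s+\frac{\tilde\kappa\cdot\nabla}{\Lambda\tau_j^{n-2}}\Big)
 \beta_\kappa^\Lambda=\frac{(\tau/\tau_j)^{n-2}}{\gamma_\kappa}
 \Big(D_\kappa(\beta^\Lambda)+N_\kappa^{R_j,\Psi}(\beta^\Lambda)\Big).
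\]
The speeds tend to zero, and the coefficients converge in $C^\infty$ to
those of \eqref{eq:ode}, whose solution is smooth on $[0,T_j]\times\R^n$.
Integrate along the characteristics, and apply Gronwall's lemma in each
$C^m$. For $\Lambda$ large, $\beta^\Lambda$ exists on the whole window, and
converges in $C^\infty$ to the solution of \eqref{eq:ode}. This completes
the induction. After the last window, the moduli are transported.
\end{proof}

\subsection{Switching the resonances}
We now produce the factors ${\bf1}_{I_j}$ of \eqref{eq:S} within the true
system \eqref{eq:R}. To lock a mode, we multiply it by a rapidly oscillating
phase factor of mean zero; to unlock it, we remove this factor. The
cancellation of a coupling at a zero of the Bessel function $J_0$ is known
in physics as dynamic localization \cite{DK}. What matters here is that the
cost of a lock depends neither on its frequency, nor on the speed at which
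it is operated.

\begin{prop}\label{prop:switch}
Given a program, $m\ge1$ and $\eta>0$, there are $\Lambda>0$ and a regular
solution $A$ of \eqref{eq:R}, with finitely many nonzero data
$A_\kappa(0)\in C_c^\infty$, such that
\[
 \cost_m(A(0))\le\cost_m(\alpha)+\eta,\qquad
 \max_{\kappa\in\K}\big\||A_\kappa(2)|-|\beta_\kappa(2)|\big\|_{L^\infty}
 \le\eta .
\]
\end{prop}

\begin{proof}
Fix a large $\Lambda$, and let $b$ be given by
Proposition~\ref{prop:large}. Let $\Gamma$ be the additive group generated
by $\K$, and set $b_\kappa=0$ for $\kappa\in\Gamma\setminus\K$. Let $B_1$ be
a ball, independent of $\Lambda$, which contains on $[0,2]$ all the
$\kappa$-rays with $\kappa\in\K^*$ that meet $[0,2]\times B_0$.

\emph{Step 1: the effect of a potential.} Suppose that
$(A_\kappa)_{\kappa\in\Gamma}$ solves \eqref{eq:R} with an extra term
$VA_\kappa$ on the right hand side, where $V(\tau,z)$ is real. Let
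$\Theta_\kappa$ be real solutions of
$(\d_\tau+\kappa\cdot\nabla)\Theta_\kappa=V$. Then
$\tilde A_\kappa=e^{i\Theta_\kappa}A_\kappa$ solves \eqref{eq:R}, with the
term of index $(p,q,p')$ multiplied by
\[
 \mathcal E=\exp i(\Theta_\kappa-\Theta_p+\Theta_q-\Theta_{p'}).
\]
The system \eqref{eq:S} has the same form. Its factor $\mathcal E_0$ equals
$1$ if, for some $j$, $\sigma\in I_j$ and $p,q,p'$ are vertices of $R_j$; it
equals $0$ otherwise. Let
\[
 \epsilon_*=\sup\Big|\int(\mathcal E-\mathcal E_0)\,\tau^{n-2}\,
 b_p\overline{b_q}b_{p'}\,d\tau\Big|,
\]
the supremum being over $\kappa\in\K^*$, over the triples of
$\mathcal T_\kappa\cap\K^3$, and over the segments of $\kappa$-rays in
$\{0\le\tau\le2\}$. Assume $\tilde A(0)=b(0)$. Integrating along the rays,
and using $|\mathcal E|=1$, we find
\[
 |\tilde A-b|_\infty(\tau)\le C\Lambda\epsilon_*+C\Lambda\int_0^\tau
 \big(|b|_\infty+|\tilde A-b|_\infty\big)^2|\tilde A-b|_\infty\,d\tau' .
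\]
Hence, if $\epsilon_*$ is small enough, we have as long as $A$ exists in
$[0,2]$
\begin{equation}\label{eq:stab}
 |\tilde A-b|_\infty\le C_\Lambda\epsilon_* .
\end{equation}
Neither $C_\Lambda$ nor the smallness threshold depends on $V$. Moreover,
for given $\Theta_\kappa(0)$, the number $\epsilon_*$ depends continuously
on the restriction of $V$ to $[0,2]\times B_1$, for the uniform norm.

\emph{Step 2: a potential for which $\epsilon_*$ is small.} For
$\kappa\in\K$, consider the function of $\sigma$ equal to $0$ on the windows
$I_j$ such that $\kappa$ is a vertex of $R_j$, and to $1$ elsewhere. For
$\kappa=0$, we also set it to $0$ for $\sigma\le\tau_1/2$. Let $\chi_\kappa$
be obtained by replacing each jump with a smooth monotone transition. The
transitions take place outside the windows, in intervals of total length
$\delta'$. Set $\chi_\kappa=0$ for $\kappa\in\K^*\setminus\K$.

For $\Lambda$ large, the numbers $\tilde\kappa^{(2)}$, $\kappa\in\K^*$, are
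distinct. So we can choose $(\lambda_p)_{p\in\K^*}$ such that, for each
$\kappa\in\K^*$, the numbers
\begin{equation}\label{eq:freq}
 \lambda_p\big(\tilde\kappa^{(2)}-\tilde p^{(2)}\big),\qquad
 p\in\K\setminus\{\kappa\},
\end{equation}
are linearly independent over $\mathbb Q$. For $\Omega$ large, put
$\varphi_p=\Omega\lambda_p(z_2-\tilde p^{(2)}\sigma)$. Along a $\kappa$-ray,
$\varphi_\kappa$ is constant, while $d\varphi_p/d\sigma$ is $\Omega$ times
the number \eqref{eq:freq}. Let $x_0>0$ be a zero of $J_0$, so that
$\int_0^{2\pi}e^{\pm ix_0\cos\varphi}d\varphi=0$. Define
\[
 \overline W(\sigma)=2x_0\sum_{p\in\K}|\chi_p'(\sigma)|,\qquad
 W(\sigma,z_2)=\overline W(\sigma)
 +x_0\sum_{p\in\K}\gamma_p\chi_p'(\sigma)\cos\varphi_p .
\]
Then $W$ is supported in $\{\tau_1/3\le\sigma\le2\}$, and
\begin{equation}\label{eq:W}
 0\le W\le2\overline W,\qquad\int\overline W\,d\sigma\le C,
\end{equation}
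where $C$ depends only on the program.

Take $V=W$. For $\kappa\in\K^*$, let $\vartheta_\kappa(\sigma)$ be a
primitive of $\overline W/\gamma_\kappa$, and set
\[
 \Theta^0_\kappa=\vartheta_\kappa(\sigma)
 +x_0\chi_\kappa(\sigma)\cos\varphi_\kappa .
\]
The functions $\vartheta_\kappa$ are constant between the transitions. We
take $\vartheta_0=0$ for $\sigma\le\tau_1/3$. We then choose the constants
of integration of the new modes successively, so that
$\vartheta_1+\vartheta_2=\vartheta_3+\vartheta_4$ on $I_j$ for the vertices
of $R_j$. Prescribe $\Theta_\kappa=\Theta_\kappa^0$ at $\tau=0$, and
$\Theta_\kappa(0)=0$ if $\kappa\notin\K^*$. Note that $\Theta_0(0)=0$ on
$B_0$. For $\kappa\in\K^*$,
\[
 (\d_\sigma+\tilde\kappa\cdot\nabla)(\Theta_\kappa-\Theta^0_\kappa)
 =x_0\sum_{p\ne\kappa}\frac{\gamma_p}{\gamma_\kappa}\chi_p'\cos\varphi_p .
\]
An integration by parts gives $\Theta_\kappa=\Theta_\kappa^0+\O(1/\Omega)$,
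for fixed $\delta'$.

Let $(p,q,p')\in\mathcal T_\kappa\cap\K^3$. These three vectors are
distinct, and differ from $\kappa$. The transitions contribute
$\O(\delta')$ to $\epsilon_*$. On each of the other intervals in $\sigma$,
there are two cases.
\begin{itemize}
\item If $\chi_p=\chi_q=\chi_{p'}=0$, we are in a window $I_j$, and
$p,q,p'$ are vertices of $R_j$. The right angle being at $q$, the fourth
vertex is $\kappa$. Thus $\mathcal E_0=1$ and $\mathcal E=1+\O(1/\Omega)$.
\item Otherwise $\mathcal E_0=0$, and one of $\chi_p,\chi_q,\chi_{p'}$
equals $1$. Along a $\kappa$-ray, up to a constant factor of modulus one and
an error $\O(1/\Omega)$, $\mathcal E$ is
\[
 \exp\big(-ix_0(\chi_p\cos\varphi_p-\chi_q\cos\varphi_q
 +\chi_{p'}\cos\varphi_{p'})\big).
\]
This function has mean zero on the torus $\mathbb T^3$. By Weyl's
equidistribution theorem and the choice \eqref{eq:freq}, its integrals over
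segments of the ray tend to zero as $\Omega\to\infty$, uniformly with
respect to the initial angles. This remains true after multiplication by the
uniformly continuous function $\tau^{n-2}b_p\overline{b_q}b_{p'}$.
\end{itemize}
Choosing $\delta'$ small and then $\Omega$ large, we make $\epsilon_*$ as
small as we wish.

\emph{Step 3: waves which create this potential.} Write $z=(z_1,z_2,z'')$.
On $[0,2]\times B_1$, $W$ vanishes unless $\tau\ge\tau_1/4$. Let
$g_1(z_2)\ge0$ be a cutoff equal to $1$ on $B_1$, and let
$g_2\in C_c^\infty(\R^{n-2})$ be nonnegative, with integral $1$. For a large
$Y$ independent of $\Lambda$,
\[
 \tau^{n-2}\int_{|y|\le Y}g_2(z''-\tau y)\,dy=1,\qquad
 \frac{\tau_1}{4}\le\tau\le2,\quad z\in B_1 .
\]
Approximate the integral uniformly by a Riemann sum
$\sum_lm_lg_2(z''-\tau y_l)$, with $m_l>0$ and $\sum m_l\le C$. If $n=2$,
there is one term, equal to $1$. Introduce modes $q_l=(K,0,y_l)$, with data
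$A_{q_l}(0)\ge0$ given by
\[
 A_{q_l}(0,z)^2=\frac{m_l}{2\Lambda}\,
 W\Big(-\frac{z_1}{K},z_2\Big)g_1(z_2)g_2(z'').
\]
Then the function
\begin{equation}\label{eq:V}
 V(\tau,z)=2\Lambda\tau^{n-2}\sum_l|A_{q_l}(0,z-\tau q_l)|^2
\end{equation}
is as close as we wish to $W$ on $[0,2]\times B_1$. These data are supported
in $\{|z|\le CK\}$, and \eqref{eq:W} yields
\begin{equation}\label{eq:cheap}
 \sum_l\|\<z\>^mA_{q_l}(0)\|_{L^2}^2\le C\,\frac{K^{2m+1}}{\Lambda},
\end{equation}
where $C$ depends only on $m$ and on the program.

These properties persist if we smooth the data and move the $q_l$ slightly.
We move them so that they are distinct, lie outside $\Gamma$, and are
vertices of no right triangle contained in $\Gamma\cup\{q_l\}_l$. This only
excludes the zero sets of countably many nonzero polynomials.

Complete the data with $A_\kappa(0)=e^{-i\Theta_\kappa(0)}b_\kappa(0)$ for
$\kappa\in\K$, and solve \eqref{eq:R}. No mode is created outside
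$\Gamma\cup\{q_l\}_l$. The equation for $A_{q_l}$ contains only the term
$D_{q_l}$, so $|A_{q_l}|$ is constant along $q_l$-rays. The modes of
$\Gamma$ therefore solve the system of Step~1, with the potential
\eqref{eq:V}. By \eqref{eq:stab}, $|A|_\infty$ stays bounded, so $A$ is
regular, and $|A_\kappa(2)|$ is as close as we wish to $|b_\kappa(2)|$ for
$\kappa\in\K$. Finally, $A_0(0)=\alpha_0$ and
$|A_\kappa(0)|=|\alpha_\kappa|$ on $\K$. For $\Lambda$ large, the result
follows from \eqref{eq:cheap} and Proposition~\ref{prop:large}.
\end{proof}

\subsection{Crossing the focus}\label{sec:cross}
We prove the second point of Theorem~\ref{theo:main}. Assume first that
$\int|\xi|^2d\nu=\int|\xi|^2d\nu_-$. For each integer $m\ge1$, apply
Proposition~\ref{prop:program} with $\eta=1/m$, and then
Proposition~\ref{prop:switch} with a sufficiently small tolerance. We obtain
$\Lambda$ and a regular solution $A$ such that
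\begin{equation}\label{eq:goodA}
 \cost_m(A(0))<\frac1m,\qquad|A_{\xi_l}(2)|^2\ge w\ \text{ on }\xi_l+Q''.
\end{equation}
Let $u^\e$ correspond to $\psi^h(\ell)=\sum A_\kappa(0)\pw_\kappa(\ell)$,
that is,
\[
 r^\e(x)=e^{-i\frac{|x|^2}{2\e}}\Big(A_0(0,x)-a_0(x)
 +\sum_{\kappa\ne0}A_\kappa(0,x)\pw_\kappa(\ell,x)\Big).
\]
For fixed $m$, this family is bounded in $L^\infty$. Its terms are
asymptotically orthogonal as $\e\to0$, and $\e\nabla$ acts on them as
$-ix+o(1)$, because $\e/h=\ell\to0$. We write $o_m(1)$ for a quantity $X$
such that $\limsup_{\e\to0}|X|\to0$ as $m\to\infty$. Then
\begin{equation}\label{eq:small}
 \|r^\e\|_{\Sigma^m_\e}=o_m(1),\qquad
 E^\e=\frac12\int|\xi|^2d\nu+o_m(1).
\end{equation}

The collisions take place at $\tau=1$, that is at $t_*=1-\ell$. Set
$s=t-t_*$ and $y=x/s$. The time $\tau=2$ corresponds to $s_0=\ell/2$, and at
that time $y=z$. For $R>0$, let
\[
 \Phi_R(y)=R^2\left(\sqrt{1+|y|^2/R^2}-1\right).
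\]
This function is convex, and increases to $|y|^2/2$ as $R\to\infty$. Let
$\Phi=\Phi_R+\phi$ be convex, with $\phi\in C_c^\infty$; both $R$ and $\phi$
are independent of $m$ and $\e$. The derivatives of $\Phi$ are bounded, and
so is $\Phi-y\cdot\nabla\Phi$. Consider the Morawetz-type quantity
\[
 I(s)=s\int\Phi(x/s)\rho^\e(t_*+s,x)\,dx,\qquad s\ge s_0 .
\]
With $\mathcal Du^\e=(\e\nabla-iy)u^\e$, the equations \eqref{eq:local} give
\begin{align*}
 I'(s)&=\int\Big(\big(\Phi(y)-y\cdot\nabla\Phi(y)\big)\rho^\e
 +\nabla\Phi(y)\cdot\J^\e\Big)dx,\\
 I''(s)&=\frac1s\int\Big(\nabla^2\Phi(y)
 \big(\mathcal Du^\e,\overline{\mathcal Du^\e}\big)
 +P^\e\Delta\Phi(y)\Big)dx
 -\frac{\e^2}{4s^3}\int\rho^\e\Delta^2\Phi(y)\,dx .
\end{align*}
Thus $I''\ge-C\e^2/s^3$, and since $\e/s_0=2h$,
\begin{equation}\label{eq:mono}
 I'(s)\ge I'(s_0)-Ch^2\quad\text{for all }s\ge s_0 .
\end{equation}

We compute $I'(s_0)$ by Proposition~\ref{prop:wkb}. We have
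$\|(2h\nabla-iz)\psi^h(2)\|_{L^2}^2\le2E^\e$, so $z\psi^h(2)$ is bounded in
$L^2$ for fixed $m$. In particular, $I(s_0)\to0$. The cross terms between
different modes vanish in the limit, by the Riemann--Lebesgue lemma. Hence
\[
 \lim_{\e\to0}I'(s_0)=\sum_\kappa\int G(z,2\kappa-z)|A_\kappa(2,z)|^2dz,
\]
where $G(y,\xi)=\Phi(y)+\nabla\Phi(y)\cdot(\xi-y)$ satisfies
$|G(y,\xi)|\le C\<\xi\>$. In the same way, the conservation of mass and
energy yields, with $C$ independent of $m$,
\[
 \sum_\kappa\|A_\kappa(2)\|_{L^2}^2=\nu(\R^n)+o_m(1),\qquad
 \sum_\kappa\int|2\kappa-z|^2|A_\kappa(2,z)|^2dz\le C .
\]
Subtract $w{\bf1}_{\xi_l+Q''}$ from each $|A_{\xi_l}(2)|^2$. By
\eqref{eq:goodA} and the third point of Proposition~\ref{prop:program}, the
densities which remain, over all modes, are nonnegative and have total mass
$o_m(1)$. By the Cauchy--Schwarz inequality, they contribute $o_m(1)$ to
the limit of $I'(s_0)$. On $\xi_l+Q''$, we have
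$G(z,2\xi_l-z)=\Phi(\xi_l)+\O(1/m)$. Therefore
\[
 I'(s_0)=\int\Phi\,d\tilde\nu+o_m(1)\ge\int\Phi\,d\nu+o_m(1),
\]
since $\tilde\nu\rightharpoonup\nu$ and $\Phi\ge0$ outside a compact set.
Integrating \eqref{eq:mono}, we get, uniformly in $t\ge2$,
\begin{equation}\label{eq:lower}
 \int\Phi(x/s)\rho^\e(t,x)\,dx\ge\int\Phi\,d\nu+o_m(1).
\end{equation}

For $\Phi=\Phi_R$, convexity gives $G(y,\xi)\le\Phi_R(\xi)\le|\xi|^2/2$.
Taking $\xi=\J^\e/\rho^\e$, we infer $I'(s)\le E^\e$. By \eqref{eq:small},
uniformly in $t\ge2$,
\begin{equation}\label{eq:upper}
 \int\Phi_R(x/s)\rho^\e(t,x)\,dx\le\frac12\int|\xi|^2d\nu+o_m(1).
\end{equation}

Now let $\phi\in C_c^\infty$ have a Hessian of norm at most $1/2$. For $R$
large, both $\Phi_R+\phi$ and $\Phi_R-\phi$ are convex. Apply
\eqref{eq:lower} to them, and subtract \eqref{eq:upper}. Since
$s=t-1+\ell$ and $\ell\to0$, we find
\[
 \sup_{t\ge2}\Big|\int\phi\,d\mu^\e_t-\int\phi\,d\nu\Big|\le
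 \int\Big(\frac{|\xi|^2}{2}-\Phi_R\Big)d\nu+o_m(1).
\]
As $R$ is arbitrarily large, we have proved
\begin{equation}\label{eq:final}
 \|r^\e\|_{\Sigma^m_\e}+\sup_{t\ge2}d(\mu_t^\e,\nu)=o_m(1).
\end{equation}

A general $\nu\in\A(\nu_-)$ is a weak limit of measures of $\A(\nu_-)$ with
the same second moment as $\nu_-$. Indeed, if $\bar\xi$ is the mean of
$\nu$, take
\[
 (1-\theta)\nu+\frac\theta2\,\nu(\R^n)
 \left(\delta_{\bar\xi+v}+\delta_{\bar\xi-v}\right),
\]
with $\theta\to0$ and a suitable $v=v(\theta)$. So there are families
satisfying \eqref{eq:final} for this $\nu$ as well, each of them bounded in
$L^\infty$. Let $m=m(\e)$ tend to infinity slowly enough. The resulting
family $r^\e$ is negligible, and $\mu^\e_2\rightharpoonup\nu$. By the first
point of Theorem~\ref{theo:main}, \eqref{eq:wigner} holds with this $\nu$,
without extraction. The theorem is proved. \qed

\section{Scattering operator and generic data}\label{sec:gen}

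We use the following facts about \eqref{eq:cubic}. Every $H^1$ solution has
asymptotic states $U_\pm\in H^1$ as $t\to\pm\infty$. The map
$S:U_-\mapsto U_+$ is defined on all of $H^1$, is continuous from $H^1$ to
$L^2$, and preserves the integrals of $1$, $\xi$ and $|\xi|^2$ against
$|\widehat U|^2$. For $n=3$, see \cite{GV,Caz}. For $n=2$, this follows from
Dodson's theorem \cite{Do} and the persistence of regularity; in that case
the flow is also global and continuous on $L^2$.

\begin{proof}[Proof of the first point of Corollary~\ref{cor:scatt}]
Take $f(y)=y$, $k=3/2$, $\lambda=\e^{(k-n)/2}$ and
$a_0(z)=e^{in\pi/4}\widehat U(-z)$. Repeat Section~\ref{sec:cross}, with the
data of $\psi^h$ prescribed at $\tau=0$ rather than $\tau=\ell$, as
Proposition~\ref{prop:wkb} allows. The energy is now
$E^\e=\frac12\|z\psi^h(0)\|_{L^2}^2$, and nothing else changes. The formula
\[
 u^\e(t,x)=\e^{-k/2}\,\mathcal U\Big(\frac{t-1}{\e},\frac x\e\Big)
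\]
defines a solution $\mathcal U$ of \eqref{eq:cubic}. Recall that in $L^2$,
\[
 e^{it\Delta/2}U=(it)^{-n/2}e^{i|x|^2/(2t)}\widehat U(x/t)+o(1)
 \quad\text{as }t\to\pm\infty .
\]
Comparing with \eqref{eq:lens}, we see that the incoming state of
$\mathcal U$ is $\lambda U^\lambda$, where
$e^{in\pi/4}\widehat{U^\lambda}(-z)=\psi^h(0,z)$. By \eqref{eq:goodA},
$\|U^\lambda-U\|_{H^m}=o_m(1)$. The same asymptotic formula shows that
$\mu_t^\e\to|\widehat{S_\lambda(U^\lambda)}|^2d\xi$ as $t\to+\infty$. Since
\eqref{eq:final} is uniform in $t$, we conclude by letting $m\to\infty$
slowly.
\end{proof}

The generic statements follow by a Baire argument, of the kind used for
other instabilities in \cite{Ha,CaGa}.

\begin{proof}[Proof of the second point of Corollary~\ref{cor:scatt}, and of
Corollary~\ref{cor:generic}]
By the conservation laws, every limit point belongs to
$\A(|\widehat U|^2d\xi)$. Conversely, let $O$ run through a countable basis
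of open sets of finite measures, for the distance $d$. Let $X_O$ be the set
of $U\in H^m\setminus\{0\}$ such that $\A(|\widehat U|^2d\xi)$ meets $O$.
This set is open. Indeed, the mass, mean and variance of $|\widehat U|^2$
depend continuously on $U$, and a measure can be adapted to their variations
by a multiplication, a translation and a dilation.

For each integer $j$, the set
\[
 X_{O,j}=\left\{U\in H^m;\ |\widehat{S_\lambda(U)}|^2d\xi\in O
 \text{ for some }\lambda>j\right\}
\]
is open, by the continuity of $S$. By the first point, its closure contains
$X_O\cap\Sch$, hence $X_O$. So $X_O\setminus X_{O,j}$ lies in the boundary
of an open set, and is nowhere dense. If $U\ne0$ avoids these countably many
sets, every element of $\A(|\widehat U|^2d\xi)$ is a limit point.

For Corollary~\ref{cor:generic}, apply the same argument to the maps
$a_0\mapsto\mu_2^\e$, which are continuous on $L^2(\<x\>^{2m}dx)$. The
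density of the corresponding open sets comes from
Theorem~\ref{theo:main}, since $a_0+r^\e e^{i|x|^2/(2\e)}\to a_0$ in this
space.
\end{proof}

\section{Questions left open}\label{sec:open}

When $a_0$ is smooth and $r^\e=0$, the first point of
Theorem~\ref{theo:main} applies, but we do not identify $\nu$, and we do not
know whether it is unique. Not every element of $\A(\nu_-)$ is possible in
that case. For $n=2$ and $f(y)=y$, the quantity $H^\e$ of
Section~\ref{sec:constr} is constant, and this forces $\nu$ to have a
density with $\|\nu\|_{L^2}\le\|a_0\|_{L^4}^2$. So
Corollary~\ref{cor:generic} has no analogue in $\Sch(\R^2)$.

Our perturbations tend to zero at no explicit rate, and the sheets of
Proposition~\ref{prop:switch} are not small in $L^\infty$. Which measures
can be reached with perturbations of size $\e^\delta$, for a given
$\delta>0$?

We prescribe the outgoing wave only through its Wigner measure. Can
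$S_\lambda(U^\lambda)$ be made to converge strongly in $H^1$ to any function
with the same mass, momentum and kinetic energy as $U$? This seems to
require a description of each piece through its own focus, which
Section~\ref{sec:cross} avoids.

\end{document}
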